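\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{sat*}{Theorem}
\newtheorem*{kor*}{Corollary}
\newtheorem*{quest*}{Question}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\partial}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{Cantor sets with nonpositively curved complement in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed PL manifold of dimension at least $2$ contains a Cantor set whose complement has a complete locally CAT(0) metric. Up to dimension $5$, the complement can be exhausted by compact locally convex submanifolds with word hyperbolic fundamental group.
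\end{abstract}

\maketitle

\section{Introduction}

Deleting a tame Cantor set from a manifold of dimension at least $3$ does not change its fundamental group. Deleting a wild one may, as Antoine \cite{Antoine} discovered in dimension $3$ and Blankinship \cite{Blankinship} in all higher dimensions. Souto and Stover \cite{SS} showed that enough fundamental group can be created in this way to support a geometry: they found a Cantor set in $\BS^3$ whose complement is a complete hyperbolic manifold. Their work was continued by Cremaschi \cite{Cremaschi} and by Cremaschi and Vargas Pallete \cite{CVP}. It rests on the excellent graphs of Myers \cite{Myers} and on Thurston's hyperbolization and compactness theorems, none of which is available above dimension $3$. We prove that the underlying phenomenon is special neither to the sphere nor to dimension $3$:

\begin{sat}\label{main}
Let $N$ be a closed connected PL manifold of dimension $n\ge2$. There is a Cantor set $C\subset N$ such that $N\setminus C$ has a complete, piecewise Euclidean, locally CAT(0) metric and is exhausted by compact, connected, locally convex submanifolds. If $n\le5$, these submanifolds can be chosen to have word hyperbolic fundamental groups. Moreover, $C$ can be chosen to contain any given closed totally disconnected subset of $N$.
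\end{sat}

A PL manifold with a complete piecewise Euclidean CAT(0) metric is homeomorphic to Euclidean space \cite{Stone,DJ}. We thus obtain:

\begin{kor*}
Every closed connected PL manifold of dimension $n\ge2$ is the end compactification of an aspherical manifold covered by $\BR^n$.
\end{kor*}

We know of no earlier construction of Cantor sets with aspherical complement in all dimensions, even in spheres. See \cite{Belegradek} for a survey of the topology of open nonpositively curved manifolds.

The proof builds the complement of $C$ from the inside. Given a compact nonpositively curved submanifold $K\subset N$, we cut the rest of $N$ along a hypersurface, add the hypersurface to $K$, thicken, and repeat until only a Cantor set is left. To keep the curvature nonpositive, the hypersurface must first be replaced by a hyperbolized one. The main point is that this can be done {\em within a product neighborhood of the hypersurface}, without moving its boundary, and although that boundary need be neither aspherical nor $\pi_1$-injective in $K$.

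Our hyperbolized cells are modeled on Gromov's product with an interval construction \cite[3.4]{Gromov}, as developed by Davis and Januszkiewicz \cite{DJ}; see \cite{DJW} for the abstract relative version. The thickening is in the spirit of the metrics which Adiprasito and Funar \cite{AF} put on collapsible complexes. For word hyperbolicity we use Davis's reflection trick \cite{Davis} and the triangulations of Przytycki and \'Swi\k atkowski \cite{PS}.
\medskip

Our metrics are not Riemannian, and in the generality of Theorem \ref{main} they cannot be replaced by hyperbolic ones. Indeed, let $N=\mathbb{CP}^2\times\BS^{n-4}$ with $n\ge5$. For any Cantor set $C$, duality gives $H_4(N,N\setminus C)=\check H^{n-4}(C)=0$. The first rational Pontryagin class therefore survives in $N\setminus C$, whereas it vanishes for hyperbolic manifolds. This obstruction says nothing about spheres or about word hyperbolicity, and we have not been able to settle the following:

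\begin{quest*}
Does the assertion on word hyperbolicity in Theorem \ref{main} hold for $n\ge6$? Does $\BS^n$, for $n\ge5$, contain a Cantor set whose complement has a complete metric of constant curvature $-1$?
\end{quest*}

Section \ref{sec-cubes} contains two ways of enlarging a nonpositively curved cube complex. In section \ref{sec-walls} we hyperbolize hypersurfaces inside their product neighborhoods, and in section \ref{sec-cantor} we construct the Cantor set.

\section{}\label{sec-cubes}

We work in the PL category, and use \cite{RS} and \cite{BH} as references for PL topology and nonpositive curvature.

Apart from universal covers and one Davis complex, our cube complexes are finite, possibly disconnected, and made of embedded Euclidean cubes of a common edge length. They are also {\em ordered}: each cube is identified with some $[0,1]^k$, and the identification of a face is obtained by deleting the constant coordinates. All gluings and automorphisms preserve these identifications. In particular, the fixed set of an automorphism is a subcomplex. In a product we list the coordinates of the first factor first. To {\em subdivide} a cube complex is to cut each $k$-cube into $2^k$ cubes, keeping the metric and the order of the coordinates, and orienting each half of an edge towards the midpoint. The reflection $x_1\mapsto1-x_1$ of a cube is then an automorphism of its subdivision.

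By Gromov's link condition, a cube complex is {\em nonpositively curved}, that is locally CAT(0), if and only if its vertex links are flag simplicial complexes. A subcomplex is then locally convex if and only if its links are full subcomplexes. Locally convex subcomplexes are nonpositively curved, and their components are $\pi_1$-injective and have convex lifts to the universal cover.

We call a nonpositively curved cube complex $Z$ {\em word hyperbolic} if the fundamental group of each component is; this property passes to locally convex subcomplexes. A locally convex subcomplex $Z_0\subset Z$ is {\em malnormal} if, in the universal cover of any component of $Z$, no nontrivial deck transformation preserves two different components of the preimage of $Z_0$.

\begin{lem}\label{gluing}
Let $Z$ be the union of two nonpositively curved cube complexes $Z_1,Z_2$ along a subcomplex $Z_0$ which is locally convex in both.
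\begin{enumerate}
\item $Z$ is nonpositively curved, and $Z_1$ and $Z_2$ are locally convex in $Z$.
\item If $L\subset Z_1$ is a locally convex subcomplex containing $Z_0$, then $L\cup Z_2$ is locally convex in $Z$.
\item If $Z_1$ and $Z_2$ are word hyperbolic and $Z_0$ is malnormal in $Z_2$, then $Z$ is word hyperbolic.
\item If the double of $Z_2$ along $Z_0$ is word hyperbolic, then $Z_0$ is malnormal in $Z_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The link of a vertex of $Z_0$ is the union of two flag complexes along a subcomplex which is full in both. It is simplicial, and every complete subgraph lies in one of the two. This gives (1) and (2).

In (3), the decomposition of $Z$ defines a graph of word hyperbolic groups with quasiconvex edge groups. By malnormality, segments of length $3$ in the Bass--Serre tree have trivial pointwise stabilizer. The fundamental group of such a graph of groups is word hyperbolic by the combination theorem of Bestvina and Feighn \cite{BF}.

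For (4), suppose that $g\ne1$ preserves two components of the preimage of $Z_0$ in a universal cover of $Z_2$. In the universal cover of the double, each of them is fixed pointwise by a unique lift of the natural involution, and $g$ commutes with both lifts. Their product is a deck transformation which translates along a line in the Bass--Serre tree, while $g$ has infinite order and fixes a vertex. These two elements generate $\BZ^2$, a contradiction.
\end{proof}

We will also have to attach a collar along a subcomplex $Y$ which is not locally convex. The product cubulation of $Y\times[0,1]$ would then violate the link condition, so we use one in which each new direction extends over a single cube of $Y$ only.

Let $Y$ be a cube complex which is a closed PL manifold. The simplices of its barycentric subdivision $Y'$ are the chains of cubes. For a cube $\sigma$, let $\sigma^*\subset Y'$ consist of the chains all of whose members contain $\sigma$. A PL triangulation $P$ of $Y$ is {\em adapted} if it is flag, each simplex of $Y'$ is a subcomplex of $P$, and each $\sigma^*$ is full in $P$. For instance, $Y'$ is adapted.

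For a vertex $v$ of $P$, let $\sigma_v$ be the smallest member of the chain whose open simplex contains $v$. Thus $v\in\sigma^*$ exactly when $\sigma\subset\sigma_v$. If $\rho$ is a simplex of $P$, the cubes $\sigma_v$ with $v\in\rho$ are nested, and we denote the smallest by $\sigma_\rho$. By fullness, $\rho\subset\sigma^*$ exactly when $\sigma\subset\sigma_\rho$. Consider a cube with one coordinate $y_v\in[0,1]$ for each vertex of $P$, listed in any order, and let $[0,1]^\rho$ be the face on which $y_v=0$ for all $v\notin\rho$. Inside the product of $Y$ with this cube, set
$$\Col(Y,P)=(Y\times\{0\})\cup\bigcup_{\rho}\sigma_\rho\times[0,1]^\rho,$$
where the new edges are given the same length as those of $Y$. We call $Y=Y\times\{0\}$ the {\em bottom}, and the subcomplexes $R_v=\{y_v=1\}$ the {\em mirrors}.

\begin{lem}\label{collar}
Let $P$ be an adapted triangulation of $Y$.
\begin{enumerate}
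\item There is a PL homeomorphism $\Col(Y,P)\to Y\times[0,1]$ which is the identity on the bottom and takes $\bigcup_vR_v$ to $Y\times\{1\}$.
\item If $Y$ is any subcomplex of a nonpositively curved cube complex $Z$, then $Z\cup_Y\Col(Y,P)$ is nonpositively curved and contains $Z$ as a locally convex deformation retract.
\end{enumerate}
\end{lem}

\begin{proof}
The union of the cubes $[0,1]^\rho$ is the standard cubulation of the cone on $P$. Hence $\Col(Y,P)$ is PL homeomorphic to $\bigcup_\sigma\sigma\times\mathrm{cone}(\sigma^*)$, with the mirrors going to the bases of the cones, and it suffices to prove (1) for $P=Y'$. Decompose each prism $\sigma\times[0,1]$, in order of increasing dimension, as a cone from the center of $\sigma\times\{1\}$. The resulting cells which meet both ends of $Y\times[0,1]$ are the joins of a cube $\sigma\times\{0\}$ with a simplex $\rho\times\{1\}$, where $\rho\subset\sigma^*$. The part of such a join in $Y\times[0,\frac12]$ is a polytope with the face poset of $\sigma\times\mathrm{cone}(\rho)$. Matching these cells proves (1).

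For (2), consider first the link of a vertex $x\in Y$. It consists of the link in $Z$ and of new simplices: for each $\rho$ with $x\in\sigma_\rho$, the join of $\rho$ with the link of $x$ in $\sigma_\rho$. In particular the old link is full. Suppose that a complete subgraph contains new vertices. Since $P$ is flag, they span a simplex $\rho$, and $\sigma_\rho=\sigma_v$ for some $v\in\rho$. The old vertices of the subgraph are adjacent to $v$, so they correspond to edges of $\sigma_\rho$. The subgraph therefore spans a simplex.

Any vertex outside $Z$ lies over a vertex $x\in Y$ and has $y_v=1$ precisely for the vertices $v$ of some nonempty simplex $\rho_0$. The vertices of its link are the edges of $\sigma_{\rho_0}$ at $x$, and those vertices $w$ of $P$ for which $\rho_0\cup\{w\}$ is a simplex and $x\in\sigma_w$. In a complete subgraph, the vertices of the second kind span a simplex $\rho$ together with $\rho_0$, and those of the first kind are edges of $\sigma_v$ for each $v\in\rho$. The subgraph is thus contained in the link in $\sigma_\rho\times[0,1]^\rho$, which is a simplex.
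\end{proof}

\begin{bem}
The mirrors indexed by a set $\rho$ of vertices have nonempty intersection $R_\rho$ exactly when $\rho$ is a simplex. In that case $R_\rho$ deformation retracts to a copy of $\sigma_\rho$, and the open set on which $y_v>0$ for all $v\in\rho$ is $R_\rho\times(0,1]^\rho$. So $\Col(Y,P)$ is a manifold with right-angled corners whose mirrors are contractible and have nerve $P$.
\end{bem}

\section{}\label{sec-walls}

Set $I=[-1,1]$ and let $D$ be a compact PL manifold. A {\em wall over $D$} is a compact, properly embedded hypersurface $H\subset D\times(-1,1)$ for which there are compact codimension $0$ submanifolds $V_-,V_+$ of $D\times I$ with
$$V_-\cup V_+=D\times I,\qquad V_-\cap V_+=H,\qquad D\times\{\pm1\}\subset V_\pm.$$
A wall is bicollared, and it determines its two {\em sides} $V_\pm$. For $S\subset D$, we refer to $H\cap(S\times I)$ as the part of $H$ {\em over} $S$. The goal of this section is:

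\begin{prop}\label{wall}
Let $K$ be a nonpositively curved cube complex, and $D$ a compact PL manifold whose boundary is identified with a subcomplex $X\subset K$. There is a wall $H$ over $D$ with $\D H=X\times\{0\}$ such that the subdivision of $K$ extends to a nonpositively curved cubulation of $K\cup_XH$ in which $K$ is locally convex. If $\dim D\le4$ and $K$ is word hyperbolic, then so is $K\cup_XH$.
\end{prop}

We will build $H$ one cell at a time. This is permitted by the following fact:
\begin{itemize}
\item[$(*)$] If $D$ is decomposed as a regular PL cell complex and $H\subset D\times(-1,1)$ is a polyhedron whose part over each cell is a wall, then $H$ is a wall over $D$.
\end{itemize}
Recall that a polyhedron which is assembled from compact PL manifolds in the pattern of the cells of a PL manifold, each piece having the dimension of its cell and being bounded by the pieces over the proper faces, is a PL manifold whose boundary is the union of the pieces over the boundary. This is the basic lemma on mock bundles \cite[Chapter II, \S1]{BRS}. To get $(*)$, apply it to $H$ over $D$, and to each side $V_\pm$ over $D\times[0,1]$. In the latter case the pieces over $e\times\{0\}$, $e\times\{1\}$ and $e\times[0,1]$ are $e\times\{\pm1\}$, the wall over $e$, and its side.

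The proof of Proposition \ref{wall} has two ingredients, hyperbolized cylinders and hyperbolized cells. For the first we need the following result \cite[Section 2]{PS}. A flag complex is {\em flag-no-square} if each cycle of length $4$ has a diagonal.

\begin{sat*}[Przytycki--\'Swi\k atkowski]
Every simplicial complex of dimension at most $3$ has a flag-no-square subdivision in which the subcomplexes of the original complex are full.
\end{sat*}

\begin{lem}\label{cylinder}
Let $Y$ be a cube complex which is a closed PL manifold of dimension $d\ge1$. There is a cubulated wall $T(Y)$ over $Y\times[0,1]$ whose boundary is $Y\times\{0,1\}\times\{0\}$, with the given cubulation, and which has the following properties.
\begin{enumerate}
\item If $Y$ is nonpositively curved, then so is $T(Y)$, and $\D T(Y)$ is locally convex.
\item If in addition $Y$ is word hyperbolic and $d\le3$, then $T(Y)$ is word hyperbolic and $\D T(Y)$ is malnormal.
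\end{enumerate}
\end{lem}

\begin{proof}
For $d\ge4$ take $T(Y)=Y\times[0,1]\times\{0\}$. Suppose that $d\le3$; we may assume that $Y$ is connected. The theorem above, applied to $Y'$, gives an adapted flag-no-square triangulation $P$, say with vertices $v_1,\dots,v_q$. Let $E_0=\Col(Y,P)$, and let $E_j$ be the double of $E_{j-1}$ along the union $R_j$ of all copies of the mirror $R_{v_j}$. By the remark after Lemma \ref{collar}, $R_j$ is a codimension $0$ submanifold of $\D E_{j-1}$ which has a metric product neighborhood and misses the bottoms. The boundary of the manifold $E=E_q$ consists of the $2^q$ bottoms.

We claim that $E$ embeds as a proper bicollared hypersurface in $Y\times\Delta$, where $\Delta$ is a disk, so that the bottoms go by the identity of $Y$ to $Y\times\{p_1\},\dots,Y\times\{p_{2^q}\}$ for points $p_i\in\D\Delta$. Since $E_0\cong Y\times[0,1]$, we can embed $E_0\times I$ as the product of $Y$ with a rectangle, so that it meets $Y\times\D\Delta$ exactly in the thickened bottom. Suppose that $E_{j-1}\times I$ is embedded, meeting $Y\times\D\Delta$ exactly in the thickened bottoms, each of which is the product of $Y$ with an arc. Then
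$$\big(E_{j-1}\times\{\pm\tfrac12\}\big)\cup\big(R_j\times[-\tfrac12,\tfrac12]\big)$$
is a copy of $E_j$. It lies in the frontier of the codimension $0$ submanifold $E_{j-1}\times[-\frac12,\frac12]$, so it has a thickening of the same kind. This proves the claim.

Number the $p_i$ in their order along $\D\Delta$, and place $\Delta$ in the interior of $[0,1]\times I$. Outside $\Delta$ choose disjoint arcs joining $p_{2i}$ to $p_{2i+1}$ for $1\le i<2^{q-1}$, and joining $p_1$ and $p_{2^q}$ to $(0,0)$ and $(1,0)$. Let $T(Y)$ be the union of $E$ and the products of $Y$ with these arcs, each arc being regarded as an edge. The sum of $T(Y)$ and $Y\times[0,1]\times\{0\}$ is a mod $2$ cycle of dimension $d+1$ in a space homotopy equivalent to $Y$, so it bounds. Counting crossings with $T(Y)$ modulo $2$ therefore defines two sides, and $T(Y)$ is a wall. Property (1) follows from Lemma \ref{collar} and repeated use of Lemma \ref{gluing}.

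For (2) it suffices to show that $E$ is word hyperbolic with malnormal boundary. Indeed, $T(Y)$ and its double are obtained by gluing products to the boundary of one or two copies of $E$, so that parts (3) and (4) of Lemma \ref{gluing} then apply.

Let $\pi=\pi_1(Y)$. The universal cover $\tilde P$ of $P$ is locally finite and flag-no-square, and it is the nerve of the lifted mirrors in the universal cover $\tilde E_0$. Let $W$ be the right-angled Coxeter group with nerve $\tilde P$, and set $G=W\rtimes\pi$. As in the reflection trick \cite[Chapters 9 and 11]{Davis}, gluing copies of $\tilde E_0$ indexed by $W$ along their mirrors gives a simply connected space on which $G$ acts. The kernel of the natural map $G\to(\BZ/2)^q$ acts freely with quotient $E$. So this space is $\tilde E$, the group $\pi_1(E)$ has finite index in $G$, and the components of $\D\tilde E$ correspond to the cosets $G/\pi$.

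The group $G$ also acts on the Davis complex $\Sigma$ of $W$, a CAT(0) cube complex with vertex set $W=G/\pi$ and vertex links $\tilde P$. There are finitely many orbits of edges, and edge stabilizers are finite. The links cover the finite flag-no-square complex $P$, so $\Sigma$ is Gromov hyperbolic by the no-square criterion \cite[4.2.C]{Gromov}. Each edge lies in finitely many squares, and an embedded edge loop of given length bounds a disk made of boundedly many squares. Hence each edge lies in only finitely many embedded loops of a given length, that is, the $1$-skeleton is fine. These properties say that $G$ is hyperbolic relative to $\pi$ in the sense of Bowditch \cite{Bowditch}. In a relatively hyperbolic group the stabilizers of two distinct peripheral cosets have finite intersection, and a group which is hyperbolic relative to a word hyperbolic subgroup is word hyperbolic \cite{Osin}. Since $\pi_1(E)$ is torsion free, this is what we had to show.
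\end{proof}

\begin{bem}
This lemma is the only source of the restriction $n\le5$ in Theorem \ref{main}. Closed manifolds of dimension at least $5$ have no flag-no-square triangulation \cite{JS}. The strict hyperbolization of Charney and Davis \cite{CD} works in all dimensions, but we do not know how to embed its pieces as walls.
\end{bem}

We turn to the cells. A {\em model} is either a simplex with ordered vertices, or the join $[0,1]^a*\tau$ of a cube of dimension $a\ge1$ with a possibly empty ordered simplex $\tau$. Each face of a model is canonically identified with a model; in the join of a vertex of the cube with a face of $\tau$ we list the vertex of the cube first.

A model $e$ of positive dimension has a preferred reflection $r$. It exchanges the first two vertices if $e$ is a simplex, and is induced by $x_1\mapsto1-x_1$ otherwise. Each face of $e$ is of one of three kinds:
\begin{itemize}
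\item it is fixed pointwise by $r$;
\item it is preserved by $r$, which acts on it as its own preferred reflection; or
\item it lies to one side of the fixed set, and $r$ takes it to another face compatibly with the canonical identifications.
\end{itemize}
Cutting the faces of the second kind, including $e$, along the fixed set gives a cell decomposition $e^\sharp$ of $e$. We let $r$ act on $e\times I$ through the first factor.

\begin{lem}\label{cell}
One can assign to each model $e$ a cubulated wall $H(e)$ over $e$ so that the following hold.
\begin{enumerate}
\item If $e$ is a cube or has dimension at most $1$, then $H(e)$ is the cube $e\times\{0\}$, subdivided once.
\item The part of $H(e)$ over a face $e'$ is a subcomplex, equal to $H(e')$.
\item If $\dim e\ge1$, then $r$ is an automorphism of $H(e)$, and the part of $H(e)$ over each cell of $e^\sharp$ is a wall.
\item If $e$ is not as in (1), let $Y=\D H(e)$, let $F\subset Y$ be the fixed set of $r$, and let $Y_1,Y_2$ be the parts of $Y$ over the two halves of $\D e$. Then $H(e)$ is obtained from $Y$ by attaching a third copy $Y_3$ of $Y_1$ along $F$, adding a disjoint copy $Y_{\rm mid}$ of $Y$, and attaching, for $j=1,2$, a copy of $T(Y)$ with ends $Y_j\cup Y_3$ and $Y_{\rm mid}$.
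\end{enumerate}
\end{lem}

It may help to keep in mind the case in which $e$ is a triangle and $T(Y)$ is replaced by an annulus. Then (4) describes a torus with one hole.

\begin{proof}
We use (1) as a definition and argue by induction on the dimension. Let $e$ be any other model, and let $Y$ be the union of the walls over its proper faces. By $(*)$, $Y$ is a wall over $\D e$, and in particular a closed manifold. The list of faces above shows that $r$ is an automorphism of $Y$. Hence $F$, $Y_1$ and $Y_2$ are subcomplexes, and $Y$ is the double of $Y_1$ along $F$.

Let $e_1$ be the half of $e$ over which $Y_1$ lies. Its boundary is the union of the two balls $f=e_1\cap\D e$ and $m=\mathrm{Fix}(r)$. By (3) for the proper faces and by $(*)$, $Y_1$ is a wall over $f$, with boundary $F$. We first construct a wall over $e_1$ which restricts to $Y_1$ over $f$ and to a wall over $m$, and which is homeomorphic to $(Y_1\cup Y_3)\times[0,1]$.

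Identify $e_1$ with $f\times[0,1]$ so that $f=f\times\{0\}$, and start with the wall $H_0=Y_1\times[0,1]$. It has a neighborhood $Y_1\times[0,1]\times I$, coming from a bicollar of $Y_1$, in which the lower side $V_-$ is given by the last coordinate being nonpositive. Let $Y_0$ be the complement in $Y_1$ of an open collar of $F$, and consider the C-shaped region
$$B=\big([\tfrac12,1]\times[0,\tfrac34]\big)\setminus\big((\tfrac34,1]\times(\tfrac14,\tfrac12)\big)\subset[0,1]\times I.$$
This is a band with both ends on $\{1\}\times I$. It meets $[0,1]\times\{0\}$ in the arc $J=[\frac12,1]\times\{0\}$, an initial segment of one of its long sides. The union $V_-\cup(Y_0\times B)$ is a manifold, and its frontier $H_1$ is a wall over $e_1$. Over $f$ nothing has changed. Over $m$ we have added $Y_0\times[0,\frac14]$ and $Y_0\times[\frac12,\frac34]$ to the lower side, so the part of $H_1$ over $m$ is again a wall.

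To identify $H_1$, parametrize $B$ as $[0,1]\times[0,2]$, with ends $[0,1]\times\{0,2\}$ and with $J=\{0\}\times[0,1]$. The manifold $\D(Y_0\times[0,1])$ is a double of $Y_1$; identify it with $Y_1\cup Y_3$ so that $Y_0\times\{0\}$ becomes $Y_1$. The part of $H_1$ in $Y_0\times B$ is then
$$\big(Y_3\times[0,1]\big)\cup\big((Y_1\cup Y_3)\times[1,2]\big),$$
with $Y_3\times\{0\}$ and $(Y_1\cup Y_3)\times\{2\}$ lying over $m$. The rest of $H_1$ is the closure of $H_0\setminus(Y_0\times J)$, which is a collar attached to the remaining boundary $(Y_1\times\{1\})\cup(F\times[0,1])$. Absorbing this collar and $Y_3\times[0,1]$, we get a homeomorphism
$$(Y_1\cup Y_3)\times[0,1]\longrightarrow H_1$$
which takes $Y_1\times\{0\}$ to the part over $f$ and the rest of the boundary to the part over $m$. We may assume that it is the identity on $Y_1\times\{0\}=Y_1$, because every homeomorphism of $Y_1$ extends to the double and then to the product.

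Now replace $(Y_1\cup Y_3)\times[\frac13,\frac23]\subset H_1$ by a copy of the wall $T(Y)$ inside a thin bicollar. The result is a wall $H_2$ over $e_1$ with the same boundary as $H_1$. It is $T(Y)$ with two collars attached, so we can cubulate it as $T(Y)$, extending the cubulation of $Y_1$. Its part over $m$ consists of $Y_3$ and the other end, which we call $Y_{\rm mid}$. Set $H(e)=H_2\cup r(H_2)$. This is a wall over $e$ by $(*)$, and (2), (3) and (4) hold by construction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wall}]
We first decompose $D$ into models. Take a collar $X\times[0,1]$ of the boundary, and triangulate the rest of $D$ so that the cubes of $X\times\{1\}$ are subcomplexes. Together with the prisms $\sigma\times[0,1]$, this makes $D$ a regular PL cell complex containing $X$. In order of increasing dimension, replace each cell not in $X$ by the cone on its boundary. The new cells are joins $\sigma*\tau$, where $\sigma$ is a cube of $X$ or is empty, and the vertices of the simplex $\tau$ correspond to a chain of old cells. Ordering these vertices by dimension identifies every cell with a model, compatibly with faces. Observe that a cell meets $X$ in a single cube, if at all.

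For a subcomplex $S\subset D$ let $H(S)$ be the union of the walls $H(e)$ over the cells of $S$, and set $H=H(D)$. By $(*)$ this is a wall over $D$, and its boundary is the subdivision of $X\times\{0\}$. We give its edges the length of those of the subdivision of $K$.

Build $D$ from $X$ by adding one cell at a time, in order of increasing dimension. We claim that for each intermediate complex $S'$:
\begin{itemize}
\item[(a)] $Z=K\cup H(S')$ is nonpositively curved and contains $K$ as a locally convex subcomplex;
\item[(b)] $H(S)$ is locally convex in $Z$ for every subcomplex $S\subset S'$ such that $S\cap X$ is empty or a single cube;
\item[(c)] if $\dim D\le4$ and $K$ is word hyperbolic, then so is $Z$.
\end{itemize}
This holds for $S'=X$, since a cube is locally convex. Suppose that it holds for $S'$, and let $e$ be the next cell. If $\dim e\le1$, we are adding a vertex or attaching an interval at two vertices, and Lemma \ref{gluing} shows that (a)--(c) persist.

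Otherwise we use the notation of Lemma \ref{cell}(4). By (b), $Y=H(\D e)$ is locally convex in $Z$. In particular it is nonpositively curved, and it is word hyperbolic in the situation of (c). The subcomplex $F$ is locally convex in $Y$, being the fixed set of an isometry. Since $Y_1\cap Y_2=F$, so are $Y_1$ and $Y_2$. Lemma \ref{gluing} thus applies to the attachment of $Y_3$ along $F$, and its part (2) shows that $Y_1\cup Y_3$ and $Y_2\cup Y_3$ are locally convex in $Z\cup Y_3$. By Lemma \ref{cylinder}(1), it applies again to the attachment of each of the two copies of $T(Y)$. This proves (a).

For (b), if $S$ does not contain $e$, then $H(S)$ is locally convex in $Z$ and hence in $Z\cup H(e)$. If $S$ contains $e$, remove the open cell $e$ from $S$, use the inductive hypothesis, and apply Lemma \ref{gluing}(2) at each attachment.

Finally, in the situation of (c), $F$ is malnormal in $Y_3$ by Lemma \ref{gluing}(4), because the double $Y$ is word hyperbolic. Since $\dim Y\le3$, the complex $T(Y)$ is word hyperbolic with malnormal boundary. Lemma \ref{gluing}(3) now shows that each attachment preserves word hyperbolicity. This proves the claim, and the case $S'=D$ is the proposition.
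\end{proof}

\section{}\label{sec-cantor}

Fix a closed connected PL manifold $N$ of dimension $n\ge2$. We say that a compact codimension $0$ submanifold $K\subset N$ is {\em good} if it is endowed with a nonpositively curved PL cubulation, which we require to be word hyperbolic when $n\le5$. For good submanifolds we write $K\prec K'$ if $K$ lies in the interior of $K'$, an iterated subdivision of $K$ is a locally convex subcomplex of $K'$, and every path in $K'$ from $K$ to $\D K'$ has length at least $1$. This relation is transitive.

\begin{lem}\label{cut}
Let $K\subset N$ be good, let $Q_0,Q_1\subset N$ be disjoint compact sets, and let $L$ be a compact subset of $(Q_0\cup Q_1)\setminus K$. There is a good submanifold $K'\succ K$, disjoint from $L$, such that no component of $N\setminus K'$ meets both $Q_0$ and $Q_1$.
\end{lem}

\begin{proof}
Let $A$ be the closure of $N\setminus K$. We start by finding a hypersurface in $A$ which separates $Q_0$ from $Q_1$ and has cubical boundary. Subdivide $K$ so often that the union $S$ of the cubes of $\D K$ meeting $Q_0$ is disjoint from all cubes meeting $Q_1$. On a cube $\sigma=[0,1]^k$ of $\D K$, let $h$ be the $\ell^\infty$-distance to $S\cap\sigma$, or $1$ if this set is empty. Disjoint faces of $\sigma$ are at distance $1$, so these functions agree on common faces and define a PL function $h:\D K\to[0,1]$. It equals $0$ near $Q_0$ and $1$ near $Q_1$, and we extend it to a PL function $h:A\to[0,1]$ with the same property.

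Triangulate $A$ so that $h$ is linear on simplices, and choose a dyadic rational $c\in(0,1)$ which is not the value of a vertex. Then $D=h^{-1}(c)$ is a properly embedded hypersurface, and for small $\delta>0$ we can identify $h^{-1}[c-\delta,c+\delta]$ with $D\times I$ so that $D=D\times\{0\}$ and the part in $\D K$ is $\D D\times I$. Since $c$ is dyadic, $\D D$ is a subcomplex of an iterated subdivision of $K$.

Proposition \ref{wall} provides a wall $H\subset D\times I\subset A$. It cuts $A$ into two compact manifolds $A_0\supset Q_0\cap A$ and $A_1\supset Q_1\cap A$, and it misses $Q_0\cup Q_1$. The closed manifolds $\D A_0$ and $\D A_1$ are subcomplexes of $K\cup H$. Add to $K\cup H$ thin collars of $\D A_0$ in $A_0$ and of $\D A_1$ in $A_1$, cubulated as in Lemma \ref{collar}. What we obtain is the complement of the interiors of two disjoint codimension $0$ submanifolds, so it is a submanifold of $N$. By Proposition \ref{wall} and Lemma \ref{collar} it is good, and it contains $K$ in its interior as a locally convex subcomplex.

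A path crossing a collar $\Col(Y,P)$ is at least as long as an edge, since some coordinate $y_v$ runs from $0$ to $1$ along it. Attaching finitely many further collars to the boundary, we therefore get a good submanifold $K'\succ K$. All the collars can be chosen thin enough in $N$ to miss $L$.
\end{proof}

\begin{named}{Theorem \ref{main}}
Let $N$ be a closed connected PL manifold of dimension $n\ge2$. There is a Cantor set $C\subset N$ such that $N\setminus C$ has a complete, piecewise Euclidean, locally CAT(0) metric and is exhausted by compact, connected, locally convex submanifolds. If $n\le5$, these submanifolds can be chosen to have word hyperbolic fundamental groups. Moreover, $C$ can be chosen to contain any given closed totally disconnected subset of $N$.
\end{named}

\begin{proof}
Let $L_0$ be the given closed totally disconnected set, and let $K_0$ be a PL ball disjoint from $L_0$, cubulated as a single cube. Fix an auxiliary distance on $N$. We will find good submanifolds $K_0\prec K_1\prec\cdots$ and compact totally disconnected sets $L_0\subset L_1\subset\cdots$ such that for all $i\ge1$:
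\begin{enumerate}
\item $K_i$ is disjoint from $L_i$.
\item Each component of $N\setminus K_{i-1}$ contains at least two points of $L_i$.
\item Each component of $N\setminus K_i$ has diameter at most $1/i$.
\end{enumerate}
Granting this, let $M=\bigcup_iK_i$ and $C=N\setminus M$. The set $M$ is open, so $C$ is compact, and by (1) it contains every $L_i$. By (3) it is totally disconnected, and by (2) and (3) it is nonempty and has no isolated point. Hence $C$ is a Cantor set. Since $n\ge2$, it does not separate $N$.

The piecewise Euclidean structures of the $K_i$ are compatible and define a path metric on $M$. It is locally CAT(0), because each point lies in the interior of some $K_i$. A path which starts in $K_0$ and leaves $K_i$ has length at least $i$, so closed balls are compact and the metric is complete. The components of the $K_i$ which contain $K_0$ are compact, connected and locally convex, they exhaust $M$, and for $n\le5$ their fundamental groups are word hyperbolic.

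It remains to construct $K_i$ and $L_i$ from $K_{i-1}$ and $L_{i-1}$. Form $L_i$ by adding to $L_{i-1}$ two points in each of the finitely many components of $N\setminus K_{i-1}$. By compactness there is a finite nonempty list of pairs $(Q_0,Q_1)$ of disjoint compact sets whose products $Q_0\times Q_1$ cover all pairs of points at distance at least $1/i$. Since $L_i$ is compact and totally disconnected, for each pair it can be split into two disjoint compact sets, one containing $L_i\cap Q_0$ and the other $L_i\cap Q_1$. Adding these to $Q_0$ and $Q_1$, we may assume that $L_i\subset Q_0\cup Q_1$. Starting with $K_{i-1}$, apply Lemma \ref{cut} once for each pair in the list, always with $L=L_i$. The resulting good submanifold $K_i\succ K_{i-1}$ satisfies (1) and (3), and the theorem follows.
\end{proof}

\end{document}
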